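\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE\bf Holographic Reconstruction of Flat Space-Time\\[2mm] in Any Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a boundary energy-momentum tensor at future null infinity for vacuum Einstein gravity in every dimension $d+2\geq3$, extending a construction that was available in three and four dimensions. The boundary carries the most general Carrollian geometry allowed by the field equations, and the expansion includes the half-integer powers and logarithms that radiation and general sources require. Our boundary term compares the metric with its own truncation at the radiative order. We show that the variation of the action is then finite and of Dirichlet form, and that the diffeomorphism Ward identity coincides with the Bondi evolution equations. The Weyl and Carroll boost anomalies are local in the sources and are given by one closed formula. In contrast with three and four dimensions, the Weyl anomaly cannot be removed in any dimension from five upwards, odd or even. In five dimensions it equals $-B_{ij}B^{ij}/64\pi G$ up to a divergence, where $B_{ij}$ is the symmetrized curl of the leading shear.
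\end{abstract}

\tableofcontents

\section{Introduction}

In AdS space-times the boundary energy-momentum tensor, its Ward identities and the Weyl anomaly follow from a procedure that works in any dimension \cite{HS,dHSS}. A flat counterpart was proposed by Hartong \cite{Hartong}. He identified the sources at future null infinity $\mathcal I^+$ with a Carrollian geometry and obtained an energy-momentum tensor by varying the action. That analysis is three-dimensional. It needs a boundary with vanishing extrinsic curvature, as well as extra conditions on the normal vector to match the Ward identities with Einstein's equations.

Three dimensions are by now well understood. There is a Carroll boost anomaly \cite{Frames}, and the possible anomalies have been classified \cite{DPVW,GSV}. The strongest result for general sources is due to Hartong, Have, Nenmeli and Oling \cite{HHNO1,HHNO2}, who removed the restrictions of \cite{Hartong} and extended the construction to four dimensions. There the shear is an additional source, whose response is the news. In both dimensions they find a Weyl invariant action with a boost anomaly.

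Less is known above four dimensions. Asymptotic solutions with a general metric on the cuts of $\mathcal I^+$ have been studied in \cite{Capone,FR,MSP}. In even dimensions they generically contain a logarithm at the radiative order. Finite charges in six dimensions were constructed in \cite{CMPT}, where it was suggested that the logarithms signal anomalies. Freidel and Riello \cite{FR} obtained a Carrollian stress tensor and a finite symplectic potential in all even dimensions, in Bondi--Sachs gauge and under the assumption that the radiative logarithm vanishes. It is also understood in general why divergences of the symplectic potential can be subtracted \cite{FHR,CFSS,MZ}. A finite potential is not yet a Dirichlet problem, however. One must also remove the variations of all coefficients that are not sources, and show that the resulting anomalies depend on the sources only.

Here we do this in every dimension $d+2\geq 3$. Instead of looking for counterterms order by order, we truncate the metric at the radiative order. This gives a reference metric $\bar g$ that is local in the sources. It does not solve Einstein's equations, but it is close enough to $g$ that terms quadratic in $g-\bar g$ drop out at infinity. We use it in the two-metric boundary term of Katz, Bi\v c\'ak and Lynden-Bell \cite{Katz,KBL}, which is normally used with a fixed background. The results are as follows.
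\begin{enumerate}
\item For all sources allowed by the field equations, the variation of the action \eqref{action} is finite and contains only variations of the sources. It is given in closed form by \eqref{master} and defines the energy-momentum tensor.
\item The diffeomorphism Ward identity has no anomaly and is identical to the evolution equations for the mass and angular momentum aspects. The Weyl and boost anomalies are the local functions of the sources given by \eqref{anomaly}.
\item Up to a divergence, the Weyl anomaly is the coefficient of $1/r$ in $\sqrt{-\bar g}\,\bar R$. For every $d\geq3$ it cannot be cancelled by a local covariant counterterm. In five dimensions it is \eqref{5D}. In even dimensions its dependence on the radiation field is \eqref{even}.
\end{enumerate}
To our knowledge these statements are new for all $d\geq3$. They hold in the same sense as those of \cite{Hartong,HHNO1,HHNO2}: we work with asymptotic series, keep only the contribution of $\mathcal I^+$ to the variation, and discard total derivatives along $\mathcal I^+$.

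Section \ref{sec:sources} introduces the sources and their gauge transformations. In section \ref{sec:sol} we solve the field equations and define $\bar g$. The first two results are derived in section \ref{sec:var}. Section \ref{sec:bondi} contains the third, together with the BMS currents and the mass loss formula. Curvature formulas and estimates are collected in two appendices. We set $16\pi G=1$.

\section{Sources at null infinity}\label{sec:sources}

\subsection{Covariant Newman--Unti gauge}

The boundary has coordinates $x^\mu$ and a coframe $\tau,e^i$, with $i=1,\dots,d$ and determinant $e$. The dual frame is $n,e_i$, so that $n=-v$ in the notation of \cite{Hartong}, and $h=e^ie^i$ is the degenerate metric. We define
\begin{equation}
a_i=d\tau(e_i,n)\,,\quad F_{ij}=d\tau(e_i,e_j)\,,\quad K_{ij}=\tfrac12(\Lie_nh)(e_i,e_j)\,,\quad \kappa=K_{ii}/d\,.
\end{equation}
No condition is imposed on $\tau$. Angle brackets denote the symmetric trace-free (STF) part, and products of one-forms are symmetrized.

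We use the Carroll covariant Newman--Unti gauge (see e.g.\ \cite{HHNO2}), in which $r$ is an affine parameter along null geodesics:
\begin{equation}\label{metric}
ds^2=-2\tau\,dr-S\tau^2+\Pi\,,\qquad \Pi=\gamma_{ij}\omega^i\omega^j\,,\qquad\omega^i=e^i-W^i\tau\,.
\end{equation}
With $N=n+W^ie_i$, the inverse metric is $g^{rr}=S$, $g^{r\mu}=-N^\mu$, $g^{\mu\nu}=\gamma^{ij}e_i^\mu e_j^\nu$. We write $E=\sqrt{-g}$ and
\begin{equation}
\gamma=r^2\exp(2\varphi+\sigma)\,,\qquad W^i=w^i/r\,,\qquad S=rs\,,
\end{equation}
where the matrix $\sigma$ is STF.

The fields $\Phi=(\sigma,\varphi,w,s)$ are series in $r^{-1/2}$ whose coefficients are polynomials in $\log r$, with no logarithm at order $r^0$. The term proportional to $r^{-k}$ is said to have order $k$, and the symbol $\cO(r^{-k})$ allows for logarithms. We denote by $\FP$ and $\Res$ the coefficients of $r^0$ and $r^{-1}$ without logarithms. The sign $\simeq$ means equality up to a total derivative along the boundary. We will often use
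\begin{equation}
\Dr=r\partial_r\,,\qquad \nu=\tfrac12(d+1)\,.
\end{equation}

The fall-off conditions are $\varphi=\cO(r^{-2})$, which fixes the origin of $r$, and
\begin{equation}\label{sigma}
\sigma=\sum_{1\leq k<d/2}r^{-k}\sigma_{(k)}+r^{-d/2}\left(C+Q\log r\right)+\cO(r^{-\nu})\,.
\end{equation}
The sum runs over integers, and $Q=0$ when $d$ is odd. The \emph{sources} are $\tau$, $e^i$ and the tensors $\sigma_A=(\sigma_{(k)},Q,C)$. For $d=1$ there are no STF tensors. For $d=2$ the radiation field $C$ is the Bondi shear. For $d\geq3$ there are also the coefficients $\sigma_{(k)}$, which fall off more slowly than radiation.

\subsection{Residual diffeomorphisms}\label{sec:residual}

A vector field preserves $g_{rr}=0$ if it has the form $\xi=\chi^\mu(x)\partial_\mu+Y^ie_i+\xi^r\partial_r$. The $r\mu$ component of $\Lie_\xi g$ then gives
\begin{equation}
\delta\tau=\Lie_\chi\tau+\iota_Yd\tau+\tau\,\partial_r\xi^r-\gamma_{ij}(\partial_rY^i)\,\omega^j\,.
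\end{equation}
This must be independent of $r$, so we equate it to $\Lie_\chi\tau+\Lambda\tau+\lambda_ie^i$. Evaluating on $e_i$ and $N$ we find
\begin{equation}\label{xi}
\gamma_{ij}\partial_rY^j=-\lambda_i+Y^jF_{ji}\,,\qquad \partial_r\xi^r=\Lambda+\lambda_iW^i-Y^i(a_i+F_{ij}W^j)\,.
\end{equation}
The field equations will give $w=a+\cO(r^{-1})$. Hence $Y=\lambda/r+\cO(r^{-2})$ and $\xi^r=\Lambda r+f+\cO(r^{-1})$ for some function $f(x)$. The coframe transforms as
\begin{equation}
\delta\tau=\Lie_\chi\tau+\Lambda\tau+\lambda_ie^i\,,\qquad\delta e^i=\Lie_\chi e^i+\Lambda e^i\,.
\end{equation}
These are the diffeomorphisms, Weyl transformations and Carroll boosts of \cite{Hartong,HHNO1}. We write $X=(\chi,\Lambda,\lambda)$. All our formulas are also covariant under local rotations of $e^i$.

The fields $\Phi$ are scalars under $\chi$. For $\chi=0$ the other components of the Lie derivative are
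\begin{equation}\label{deltaPhi}
\begin{split}
\delta\gamma_{ij}&=\xi^r\partial_r\gamma_{ij}-2\Lambda\gamma_{ij}+(\Lie_Y\Pi)(e_i,e_j)+2\lambda_{(i}\gamma_{j)l}W^l\,,\\
\delta N&=\xi^r\partial_rN+[Y,N]-N\partial_r\xi^r+\gamma^{ij}e_i(\xi^r)e_j+S\partial_rY\,,\\
\delta S&=\xi(S)-2S\partial_r\xi^r+2N(\xi^r)\,.
\end{split}
\end{equation}
In particular $\delta_\Lambda\sigma=\Lambda\Dr\sigma$, so that
\begin{equation}\label{WeylC}
\delta_\Lambda\sigma_{(k)}=-k\Lambda\sigma_{(k)}\,,\qquad\delta_\Lambda Q=-\tfrac d2\Lambda Q\,,\qquad\delta_\Lambda C=-\tfrac d2\Lambda C+\Lambda Q\,.
\end{equation}
Under a boost, the order one term of $\gamma/r^2$ changes by $2f\delta_{ij}+(\Lie_\lambda h)_{ij}+2\lambda_{(i}a_{j)}$. We fix $f$ by making this traceless. The remainder shifts $\sigma_{(1)}$, which therefore cannot be set to zero covariantly.

We will need one consequence of \eqref{xi} and \eqref{deltaPhi}: \emph{the order $k$ term of $\delta_X\Phi$ depends only on terms of $\Phi$ of order at most $k$.} For $\delta_\lambda\sigma$ only orders up to $k-1$ enter. So \eqref{sigma} is preserved and the sources transform among themselves.

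\section{Asymptotic solutions}\label{sec:sol}

The field equations form the usual Bondi hierarchy, which for $\tau\propto du$ is discussed in \cite{Capone,FR}. We need it for arbitrary $\tau$. Only its triangular structure matters, and this can be found without writing the equations in full.

\subsection{Radial equations and constraints on the sources}\label{sec:radial}

The two constant rescalings
\begin{equation}\label{scalings}
(\tau,e^i,w,s)\to(c^2\tau,\,ce^i,\,w/c,\,s/c^2)\,,\qquad (r,\tau,s)\to(cr,\,c\tau,\,s/c)
\end{equation}
multiply the metric by $c^2$ and so preserve the Ricci tensor. Under the first, $\sigma$, $\varphi$ and $F$ are invariant. The derivative $e_i$ and the functions $a_i$, $de^i(e_j,e_l)$, $w$ scale as $1/c$, and we call them spatial. The derivative $n$ and the functions $de^i(n,e_j)$, $s$ scale as $1/c^2$, and we call them temporal. The second rescaling fixes the powers of $r$.

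It follows that $r^2R_{rr}$ contains no spatial or temporal factor, and that $rR_{ri}$ is linear in the spatial ones. Further,
\begin{equation}\label{X12}
rR^i{}_j\equiv r\gamma^{il}R_{lj}=X_1+X_2/r\,,
\end{equation}
with $X_1$ linear in temporal factors and $X_2$ quadratic in spatial ones. All coefficients are smooth functions of $\sigma$, $\varphi$, $F/r$ and their $\Dr$ derivatives.

Thus $F$ always comes with $1/r$, and $a_i$ enters the leading terms only in $R_{ri}$. All other leading terms can be read off from the case $\tau=du$ in appendix \ref{app:ricci}. To fix the coefficient of $a_i$, replace $r$ by $r\exp\Lambda(x)$ in the flat metric $-2du\,dr+r^2dx^idx^i$. This gives a solution with $\sigma=\varphi=F=0$ and $w_i=a_i=e_i(\Lambda)$. We obtain
\begin{align}
r^2R_{rr}&=-d\,\Dr(\Dr+1)\varphi+\dots\,,\label{E1}\\
rR_{ri}&=\tfrac12(\Dr+d)(\Dr-1)(w_i-a_i)+\dots\,,\label{E2}\\
rR^i{}_i&=-d\,(\Dr+d)(s-2\kappa)+\dots\,,\label{E3}\\
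rR^{\langle i}{}_{j\rangle}&=d\,K_{\langle ij\rangle}+(\Dr+\tfrac d2)(\dot\sigma_{ij}-\kappa\Dr\sigma_{ij})+\dots\,.\label{E4}
\end{align}
A dot is the rotation covariant derivative along $n$. The omitted terms vanish at orders below one. At order $k$, the omitted terms in \eqref{E1}--\eqref{E3} contain the displayed unknown only up to order $k-1$. They contain $\sigma$ and the unknowns of the preceding equations up to order $k$. Once $K_{\langle ij\rangle}=0$, the omitted terms in \eqref{E4} contain $\Phi$ only up to order $k-1$, because a term linear in $\varphi$ or $s$ alone is a pure trace.

On polynomials in $\log r$ times $r^{-k}$, the operator $\Dr+p$ is invertible for $k\neq p$. For $k=p$ it is surjective with a one-dimensional kernel. Therefore \eqref{E1}--\eqref{E3} determine $\varphi$, $w$, $s$ as local functions of $\tau$, $e^i$, $\sigma$, apart from the two terms
\begin{equation}
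s\supset-M\,r^{-d}\,,\qquad w_i\supset P_i\,r^{-d}\,.
\end{equation}
These are the mass and angular momentum aspects.

Up to order $d/2$, equation \eqref{E4} gives the \emph{constraints on the sources},
\begin{equation}\label{constraints}
K_{\langle ij\rangle}=0\,,\qquad(\tfrac d2-k)(\dot\sigma_{(k)}+k\kappa\sigma_{(k)})=H_{(k)}\,,\qquad\dot Q+\tfrac d2\kappa Q=H_{(d/2)}\,,
\end{equation}
where $H_{(k)}$ is a local function of the coframe and of $\sigma_{(l)}$ with $l\leq k-1$. Only integer orders occur below $d/2$, so $H_{(k)}=0$ for non-integer $k$. This makes \eqref{sigma} consistent, including $Q=0$ for odd $d$. The field $C$ drops out and is free. Above order $d/2$, equation \eqref{E4} is a sequence of linear ordinary differential equations along $n$ for the remaining coefficients of $\sigma$.

\subsection{The Bondi equations}

When \eqref{E1}--\eqref{E4} vanish, the Einstein tensor takes the form $G=z\,\Pi+y_0\tau^2+2y_i\,\tau\omega^i$. Contracting the Bianchi identity with $\partial_r$ gives $z\,\partial_rE=0$, so $z=0$. Contracting it with $e_i$ then gives
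\begin{equation}
\partial_r(Ey_i)=-F_{ij}\gamma^{jl}\,Ey_l\,.
\end{equation}
Since $\gamma^{jl}=\cO(r^{-2})$, the leading term of $Ey_i$ is independent of $r$. Hence $y_i=0$ if and only if $\FP(Ey_i)=0$. In that case the last component of the Bianchi identity is $\partial_r(Ey_0)=0$. The remaining field equations are thus
\begin{equation}\label{bondi}
\FP\left(EG^r{}_\mu\right)=0\,.
\end{equation}

To see what they determine, write $L=\sqrt{-g}R$ and $\fg^{MN}=\sqrt{-g}\,g^{MN}$. Then
\begin{equation}
\delta L=EG_{MN}\delta g^{MN}+\partial_M\theta^M\,,\qquad\theta^M(g;\delta g)=\fg^{NP}\delta\Gamma^M_{NP}-\fg^{MP}\delta\Gamma^N_{NP}\,,
\end{equation}
and Noether's identity reads
\begin{equation}\label{noether}
\theta^r(g;\Lie_\xi g)\simeq\xi^rL+2EG^r{}_M\xi^M\,.
\end{equation}
The exact expression for $\theta^r$ is \eqref{theta}. Its finite part involves $\Phi$ up to order $d$, and the terms with $M$ or $P_i$ are
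\begin{equation}\label{MP}
\FP\theta^r\supset\delta(eM)+e\left[-d\,M\,\delta\tau(n)+M\,\delta e^i(e_i)+(d+1)P_i\,\delta e^i(n)\right].
\end{equation}
Taking $\delta=\Lie_\chi$ and integrating by parts gives
\begin{equation}
2\FP(EG^r{}_\mu)=e\left[d\,\dot M\tau_\mu-(d+1)\dot P_ie^i_\mu\right]+\dots\,.
\end{equation}
By \eqref{MP}, the $\tau_\mu$ component is a linear ordinary differential equation for $M$ in which $P_i$ does not appear. The other components are then such equations for $P_i$.

We can therefore solve for $\sigma$ up to order $d$, then for $M$, then for $P_i$, and then for the rest of $\sigma$. Locally on $\mathcal I^+$, \emph{every set of sources obeying \eqref{constraints} extends to a series solution.} The values of $M$, $P_i$ and the higher coefficients of $\sigma$ on one cut are free.

\subsection{The reference metric}

Let $\bar\Phi$ be the part of a solution $\Phi$ of order at most $d/2$, and let $\bar g$ be the metric \eqref{metric} built from $\tau$, $e^i$ and $\bar\Phi$. By section \ref{sec:radial}, $\bar\Phi$ is a finite sum whose coefficients are local functions of the sources. We call the part of a series of order $\nu$ and higher its \emph{tail}.

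Our off-shell configurations have sources obeying \eqref{constraints} and $\Phi=\bar\Phi+\cO(r^{-\nu})$, with no field equation imposed on the tail. Appendix \ref{app:count} shows that, in the frame $(r^{1/2}\partial_r,\,r^{-1/2}n,\,r^{-1}e_i)$,
\begin{equation}\label{estimates}
g-\bar g=\cO(r^{-\nu})\,,\qquad\Delta^M_{NP}\equiv\Gamma^M_{NP}-\bar\Gamma^M_{NP}=\cO(r^{-\nu-1/2})\,,\qquad\bar R_{MN}=\cO(r^{-\nu-1})\,.
\end{equation}
In this frame each covariant derivative supplies a factor $r^{-1/2}$, an upper index $r$ supplies $r^{1/2}$, and $E=\cO(r^d)$. Everything below rests on the inequality $2\nu>d$.

\section{The variational principle}\label{sec:var}

\subsection{Boundary terms}

The vector density of \cite{Katz,KBL} is
\begin{equation}
k^M=\fg^{NP}\Delta^M_{NP}-\fg^{MP}\Delta^N_{NP}\,.
\end{equation}
Let $\bar L=\sqrt{-\bar g}\,\bar R$, and let $L_{\rm ct}$ be the divergent part of its radial primitive. This is the unique finite sum of growing terms $r^p\log^mr$ with $\partial_rL_{\rm ct}=\bar L+\cO(r^{-3/2})$. It is local in the sources. The action is
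\begin{equation}\label{action}
I=\int_{r<r_c}d^{d+2}x\,L-\int_{r=r_c}d^{d+1}x\,\left(k^r+L_{\rm ct}\right).
\end{equation}

From $R_{NP}-\bar R_{NP}=\nabla_M\Delta^M_{NP}-\nabla_P\Delta^M_{MN}+\cO(\Delta^2)$ we get
\begin{equation}\label{divk}
\partial_Mk^M=L-\bar L-(\fg^{NP}-\bar\fg^{NP})\bar R_{NP}+\cO(E\Delta^2)=L-\bar L+\cO(r^{-2})\,,
\end{equation}
since both error terms are $\cO(r^{d-2\nu-1})$ by \eqref{estimates}. The derivative of the action with respect to $r_c$ is therefore $\cO(r_c^{-3/2})$ up to total derivatives. So the action has a finite limit, on and off shell.

\subsection{Dirichlet form and the energy-momentum tensor}

Around a solution, the variation of \eqref{action} is the boundary integral of
\begin{equation}
V=\theta^r-\delta k^r-\delta L_{\rm ct}\,.
\end{equation}
We treat its divergences by the radial argument of \cite{FHR}. Around a solution $\partial_M\theta^M=\delta L$, and subtracting the variation of \eqref{divk} gives
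\begin{equation}
\partial_rV=-\partial_\mu(\theta^\mu-\delta k^\mu)+\cO(r^{-3/2})\,.
\end{equation}
Every divergent term of $V$ is thus a total derivative. Since $\FP L_{\rm ct}=0$, what remains is $\FP(\theta^r-\delta k^r)$.

In $\delta k^r$ the terms with $\delta\Gamma$ reproduce $\theta^r$. Hence, exactly,
\begin{equation}\label{exact}
\theta^r-\delta k^r=\fg^{NP}\delta\bar\Gamma^r_{NP}-\fg^{rP}\delta\bar\Gamma^N_{NP}-\Delta^r_{NP}\delta\fg^{NP}+\Delta^N_{NP}\delta\fg^{rP}\,.
\end{equation}
Appendix \ref{app:count} gives $\delta(\fg-\bar\fg)=\cO(r^{d-\nu+1/2})$. Replacing $\delta\fg$ by $\delta\bar\fg$ in \eqref{exact} therefore makes an error $\cO(r^{d-2\nu+1/2})=\cO(r^{-1/2})$. We conclude that
\begin{equation}\label{master}
\boxed{\ \delta I=\int d^{d+1}x\,\FP\left[\fg^{NP}\delta\bar\Gamma^r_{NP}-\fg^{rP}\delta\bar\Gamma^N_{NP}-\Delta^r_{NP}\delta\bar\fg^{NP}+\Delta^N_{NP}\delta\bar\fg^{rP}\right].\ }
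\end{equation}
Only $\bar g$ is varied here, and $\bar g$ is local in the sources. If the sources are held fixed, \eqref{exact} shows that $V\to0$ pointwise for any variation of the tail. So the action is stationary under Dirichlet conditions.

Integrating \eqref{master} by parts defines the responses and the energy-momentum tensor,
\begin{equation}\label{responses}
\delta I=\int d^{d+1}x\,e\Big(T^\mu\delta\tau_\mu+T^\mu_i\delta e^i_\mu+\sum_AJ_A\cdot\delta\sigma_A\Big),\qquad\mathcal T^\mu{}_\nu=T^\mu\tau_\nu+T^\mu_ie^i_\nu\,.
\end{equation}
Because the sources are constrained, the responses can be shifted by Lagrange multiplier terms, as happens already in four dimensions \cite{HHNO1}. Such shifts drop out of the Ward identities, since gauge transformations preserve \eqref{constraints}. We fix a representative by defining $\bar\Phi$ through \eqref{E1}--\eqref{E3}, which can be solved whether or not \eqref{constraints} holds.

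By \eqref{estimates} we have $k^r=\theta^r(\bar g;g-\bar g)+\cO(r^{-1})$. Formula \eqref{theta} then shows that $M$ and $P_i$ enter $\FP k^r$ only through the term $-eM$. Recalling $s\supset-Mr^{-d}$, this term is $-\partial_r(ES)\supset+eM$ with the opposite sign in the action, and it removes the first term of \eqref{MP}. Thus
\begin{equation}\label{EMT}
\mathcal T^\mu{}_\nu=-M\left(d\,n^\mu\tau_\nu-e^\mu_ie^i_\nu\right)+(d+1)\,n^\mu P_ie^i_\nu+\dots\,,
\end{equation}
where the remaining terms are local in the coframe and in the coefficients of $\sigma$ up to order $d$.

\subsection{Ward identities}

We take $X$ to have compact support, so that total derivatives integrate to zero.

For a boundary diffeomorphism, $\delta k^r=\partial_\mu(\chi^\mu k^r)$. The step from $\FP(\theta^r-\delta k^r)$ to \eqref{master} did not use the field equations for the tail. Comparing \eqref{responses} with \eqref{noether}, we therefore find, without imposing \eqref{bondi},
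\begin{equation}\label{diffWI}
\partial_\mu(e\mathcal T^\mu{}_\nu)-e\Big(T^\mu\partial_\nu\tau_\mu+T^\mu_i\partial_\nu e^i_\mu+\sum_AJ_A\cdot\partial_\nu\sigma_A\Big)=-2\FP(EG^r{}_\nu)\,.
\end{equation}
The diffeomorphism Ward identity and the Bondi equations \eqref{bondi} are the same equations. Local rotations leave $g$ and $\bar g$ unchanged, so they are not anomalous either.

Now consider a general $X$ acting on a solution. Let $\bar\xi$ be the solution of \eqref{xi} with $\Phi$ replaced by $\bar\Phi$. Truncation does not commute with gauge transformations, and we measure the difference by
\begin{equation}
\varepsilon=\delta_X\bar g-\Lie_{\bar\xi}\bar g\,.
\end{equation}
By the last paragraph of section \ref{sec:residual}, $\varepsilon$ is a variation of $\bar g$ at fixed coframe. Its $\delta\Phi$ is minus the tail of $\delta_X\Phi$ evaluated on $\bar\Phi$. So $\varepsilon=\cO(r^{-\nu})$, and both $\bar\xi$ and $\varepsilon$ are local in the sources and in $X$. From \eqref{xi}, the difference $\zeta=\xi-\bar\xi$ has $\zeta^r=\cO(r^{-\nu})$ and $e^i(\zeta)=\cO(r^{-\nu-1})$. Hence $\Lie_\zeta g=\cO(r^{-\nu})$ as well.

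We split the variation of the two metrics as
\begin{equation}
(\delta_Xg,\delta_X\bar g)=(\Lie_{\bar\xi}g,\Lie_{\bar\xi}\bar g)+(\Lie_\zeta g,\varepsilon)
\end{equation}
and evaluate $\theta^r-\delta k^r$ on each part. On the first part $\theta^r\simeq0$ by \eqref{noether}. Since $k^M$ is a vector density built from the two metrics, \eqref{divk} gives
\begin{equation}
\delta k^r=\bar\xi^r\partial_Mk^M+\partial_\mu(\bar\xi^\mu k^r-\bar\xi^rk^\mu)\simeq-\bar\xi^r\bar L+\cO(r^{-1})\,.
\end{equation}
On the second part both variations are $\cO(r^{-\nu})$, so \eqref{exact} equals $\theta^r(\bar g;\varepsilon)+\cO(r^{-1})$. Adding the two,
\begin{equation}\label{anomaly}
\boxed{\ \delta_XI=\int d^{d+1}x\,\FP\left[\bar\xi^r\bar L+\theta^r(\bar g;\varepsilon)\right]\equiv\int d^{d+1}x\,e\left(\Lambda\cA_W+\lambda_i\cA_B^i\right).\ }
\end{equation}
The tail of $g$, which includes $M$ and $P_i$, has disappeared. The anomalies are local functions of the sources. They obey the Wess--Zumino conditions, because on shell $\delta_XI$ is the variation of the functional $-\int\FP k^r$.

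Write $\delta_\lambda\sigma_A=\mathsf D_A\lambda$, with the differential operators $\mathsf D_A$ given by \eqref{deltaPhi}. The Weyl and boost Ward identities are
\begin{align}
\mathcal T^\mu{}_\mu-\sum_kk\,J_{(k)}\cdot\sigma_{(k)}-\tfrac d2\left(J_C\cdot C+J_Q\cdot Q\right)+J_C\cdot Q&=\cA_W\,,\\
T^\mu e^i_\mu+\sum_A(\mathsf D_A^\dagger J_A)^i&=\cA_B^i\,.
\end{align}
The second replaces the vanishing of the energy flux found in \cite{Hartong}.

For a Weyl transformation $\bar\xi^r=\Lambda r$. A constant $\Lambda$ preserves the truncation, so $\varepsilon$ contains only derivatives of $\Lambda$. Therefore
\begin{equation}\label{residue}
e\cA_W=\Res\left(\sqrt{-\bar g}\,\bar R\right)+\partial_\mu j^\mu\,,
\end{equation}
with $j^\mu$ local in the sources. This is the analogue at $\mathcal I^+$ of the relation between the anomaly and the logarithmic divergence in AdS \cite{HS}.

As a check, take $d=1$, where $\bar w=a$ and $\bar s=2\kappa$. A boost has $\bar Y=\lambda/r$ and $\bar\xi^r=f$, and \eqref{deltaPhi} gives $\delta S=2n(f)+2\kappa f+2\lambda e_1(\kappa)+\cO(r^{-1})$. All of this belongs to the tail. Only the first term of \eqref{theta} contributes to \eqref{anomaly}, and the terms with $f$ form a divergence. So $\cA_B=2e_1(\kappa)$. Adding the finite counterterm $-\int e\,a^2$ turns this into $2[e_1(\kappa)-n(a_1)]$. This is the anomaly of \cite{HHNO1}, whose responses are normalized to half of ours.

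\section{Bondi frames: the Weyl anomaly and mass loss}\label{sec:bondi}

Since $K_{\langle ij\rangle}=0$, a Weyl transformation and a boost bring any set of sources locally to a \emph{Bondi frame}, with $\tau=du$, $n=\partial_u$ and $\partial_ue^i=0$. Let $D_i$ and $\cR_{ij}$ be the covariant derivative and Ricci tensor of the metric $h$ on the cuts. In this section $d\geq3$.

We put $Z_i=D_j\sigma_{(1)ij}$. The first orders of \eqref{Rri} and \eqref{Rij} give
\begin{equation}\label{low}
W_i=-\frac{Z_i}{2(d-1)r^2}+\dots\,,\qquad S=\frac{\cR}{d(d-1)}+\dots\,,\qquad(d-2)\,\dot\sigma_{(1)ij}=-2\cR_{\langle ij\rangle}\,.
\end{equation}
We will also use the change of the Ricci tensor under a traceless perturbation $\sigma$ of $h$,
\begin{equation}\label{linRic}
\delta\cR_{ij}=D_lD_{(i}\sigma_{j)l}-\tfrac12D^2\sigma_{ij}\,.
\end{equation}

\subsection{Five dimensions}

Let $d=3$, and in this subsection write $\sigma$ for $\sigma_{(1)}$. The reference metric has
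\begin{equation}
\bar\sigma=\frac\sigma r+\frac C{r^{3/2}}\,,\qquad\bar\varphi=0\,,\qquad\bar W=-\frac Z{4r^2}+\cO(r^{-5/2})\,,\qquad\bar S=\frac\cR6\,.
\end{equation}
It contains no logarithm, so the radial derivative in the Lagrangian \eqref{lag} has no residue. Define $I_1=D_l\sigma_{ij}D_l\sigma_{ij}$ and $I_2=D_l\sigma_{ij}D_i\sigma_{jl}$. We evaluate the four remaining terms of \eqref{lag}, dropping the common factor $e$.

Along the unimodular family $h\exp(t\sigma)$, the $t$ derivative of the scalar curvature is $-\cR^i{}_j(t)\,\sigma^j{}_i$ up to a divergence. The residue of $E\hat\cR$ is the coefficient of $t^2$, which by \eqref{linRic} is
\begin{equation}\label{second}
-\tfrac12\left(\sigma_{ij}\delta\cR_{ij}-\cR_{ij}(\sigma^2)_{ij}\right)\simeq-\tfrac14I_1+\tfrac12I_2+\tfrac12\cR_{ij}(\sigma^2)_{ij}\,.
\end{equation}
Next, $\eta_i=Z_i/4r+\dots$, so $2E\eta^2$ contributes $Z^2/8$.

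In $2E(\Theta^{ij}\cK_{ij}-\Theta\cK)$ the trace parts are a divergence, because $\Theta=3/r$. The trace-free parts give $r^3\partial_r\bar\sigma_{ij}(\frac12\dot{\bar\sigma}_{ij}+D_i\bar W_j)$ at the relevant order. The terms cubic in $\bar\sigma$ vanish, being traces of a commutator times a symmetric matrix. The residue is $-\frac34C\cdot\dot C+\frac14\sigma_{ij}D_iZ_j\simeq-Z^2/4$.

Finally, $\bar R_{rr}=-\tr\sigma^2/4r^4+\dots$, so $ESR_{rr}$ contributes $-\cR\tr\sigma^2/24$. The sum is
\begin{equation}\label{sum}
\cA_W\simeq-\tfrac14I_1+\tfrac12I_2-\tfrac18Z^2+\tfrac12\cR_{ij}(\sigma^2)_{ij}-\tfrac1{24}\cR\tr\sigma^2\,.
\end{equation}

Let $B_{ij}$ be the symmetric part of the curl $\epsilon_{ilm}D_l\sigma_{mj}$. The square of the full curl is $I_1-I_2$, and that of its antisymmetric part is $Z^2/2$. Commuting derivatives, and writing the three-dimensional Riemann tensor in terms of $\cR_{ij}$, we have
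\begin{equation}
B_{ij}B_{ij}=I_1-I_2-\tfrac12Z^2\,,\qquad I_2\simeq Z^2-3\cR_{ij}(\sigma^2)_{ij}+\tfrac12\cR\tr\sigma^2\,.
\end{equation}
Then \eqref{sum} becomes $-\frac14B_{ij}B_{ij}-\frac14\cR_{\langle ij\rangle}(\sigma^2)_{ij}$. By the constraint in \eqref{low}, the last term equals $\frac1{24}\partial_u\tr\sigma^3$. Restoring Newton's constant,
\begin{equation}\label{5D}
\boxed{\ \cA_W\simeq-\frac1{64\pi G}\,B_{ij}B^{ij}\,.\ }
\end{equation}
This holds for any metric on the cuts. On the round sphere $B_{ij}$ vanishes when $\sigma_{ij}$ is a pure supertranslation, that is, the STF Hessian of a function.

\subsection{The anomaly cannot be removed for any $d\geq3$}

We allow any covariant finite counterterm that is polynomial in the $\sigma_A$, the structure functions of the coframe and their derivatives. Give $\sigma_{(k)}$ order $k$, give $C$ and $Q$ order $d/2$, and give $F$ order one. The constraints and $\Res\bar L$ are homogeneous in the two gradings defined by \eqref{scalings}. So only counterterms with the same gradings as $\Res\bar L$ can help to cancel it. As in \eqref{X12}, these have either one temporal factor and total order $d$, or two spatial factors and total order $d-1$.

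Such terms are invariant under constant Weyl transformations, except through the shift of $C$ by $\Lambda Q$ in \eqref{WeylC}. Apart from the effect of that shift, they change $\cA_W$ by the divergence of a current that is local in the sources.

\paragraph{Odd $d$.} Here $Q=0$, so it suffices to show that $\cA_W$ is not such a divergence. Take the cuts to be a flat torus, and let $t_{ij}$ be a non-constant, transverse, traceless tensor that is independent of $u$. Set $\sigma_{(k)}=t$ for $k=(d-1)/2$, and set all other $\sigma_A$ to zero. This solves \eqref{constraints}.

The terms in $\varphi$, $w$, $s$ linear in $t$ vanish. The quadratic ones have order at least $d-1\geq\nu$. Hence $\bar\varphi=\bar w=\bar s=0$, and only $E\hat\cR$ contributes to the residue. By \eqref{second},
\begin{equation}
\oint e\,\cA_W=-\tfrac14\oint e\,\partial_lt_{ij}\partial_lt_{ij}<0\,,
\end{equation}
where $\oint$ is the integral over a cut. For $u$-independent sources the divergence of any local current integrates to zero over the cut. So the anomaly cannot be cancelled.

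\paragraph{Even $d$.} We vary the free field $C$, for which $\delta\bar g=\cO(r^{-d/2})$. The Einstein tensor term in $\delta\bar L$ is then $\cO(r^{d-\nu-1-d/2})=\cO(r^{-3/2})$ and has no residue. So, up to a divergence, $\delta\Res\bar L$ is the coefficient of $\log r$ in $\theta^r(\bar g;\delta\bar g)$ at order $r^0$.

Logarithms enter $\bar g$ only through $Q$. Moreover $\bar\varphi$ and $\bar s$ do not depend on $C$, because $C$ is traceless, and $\bar s=\cO(r^{-1})$ in a Bondi frame. The only term of \eqref{theta} that contributes is therefore $E\cK^{ij}\delta\gamma_{ij}$, and we get
\begin{equation}\label{even}
\frac1e\frac{\delta}{\delta C_{ij}}\int e\,\cA_W=\tfrac12\dot Q_{ij}\,.
\end{equation}
By \eqref{constraints}, $\dot Q=H_{(d/2)}$ does not depend on $C$. The anomaly thus contains the term $\frac12C\cdot\dot Q$.

To change \eqref{even}, a counterterm must be at least quadratic in $C$. The gradings leave only $C\cdot\dot C$ and $\kappa\,C\cdot C$. In a Bondi frame the shift of $C$ by $Q$ turns these into $\partial_u(C\cdot Q)$ and zero. So \eqref{even} is the same for all counterterms.

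It remains to see that $\dot Q$ does not vanish identically. On the flat torus take $\sigma_{(d/2-1)}=t$ as above, with all lower $\sigma_{(k)}$ zero. Then \eqref{Rij} and \eqref{linRic} give $\dot Q=\frac12\partial^2t\neq0$. This completes the proof of the third result.

In six dimensions, \eqref{Rij} at order two together with \eqref{low} gives, for any $h$,
\begin{equation}
\dot Q_{ij}=\tfrac12D^2\sigma_{(1)ij}-D_lD_{\langle i}\sigma_{(1)j\rangle l}+\tfrac13D_{\langle i}Z_{j\rangle}+\cR_{l\langle i}\sigma_{(1)j\rangle l}-\tfrac1{12}\cR\,\sigma_{(1)ij}\,.
\end{equation}
In general $\dot Q$ is the radiative obstruction studied in \cite{Capone,FR,MSP}. Equation \eqref{even} identifies it with the variation of the Weyl anomaly with respect to the radiation field, which makes precise part of the suggestion in \cite{CMPT}. In four dimensions the corresponding constraint is $\dot Q_{ij}=-\cR_{\langle ij\rangle}=0$. This is consistent with the Weyl invariance found in \cite{HHNO1,HHNO2}.

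\subsection{BMS currents and mass loss}

Subtract the anomalies from the integrand of \eqref{responses} evaluated on $\delta_X$. The result is linear in $X$ and integrates to zero whenever $X$ has compact support. It is therefore a divergence $\partial_\mu(e\mathcal J^\mu)$. Here $\mathcal J^\mu$ is $\mathcal T^\mu{}_\nu\chi^\nu$ plus the terms produced by integrating $\mathsf D_A\lambda$ by parts. BMS transformations are those $X$ that preserve the coframe after a compensating rotation. For them we obtain, in any dimension, the balance law
\begin{equation}\label{balance}
e^{-1}\partial_\mu(e\mathcal J^\mu)=\sum_AJ_A\cdot\delta_X\sigma_A-\Lambda\cA_W-\lambda_i\cA^i_B\,.
\end{equation}

Let us evaluate the energy when the cuts are compact Einstein manifolds and $\sigma_{(k)}=Q=0$, with $C$ arbitrary. Then $\bar\sigma=Cr^{-d/2}$, $\bar\varphi=0$, $\bar w=\cO(r^{-d/2})$ and $\bar S$ is constant. Equation \eqref{Rrr} shows that $\varphi$ starts at order $d$, with coefficient $\varphi_{(d)}=-C\cdot C/16(d-1)$.

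For a variation of $C$, the terms of \eqref{master} containing $g-\bar g$ are $\cO(r^{-1/2})$. What is left is $\FP\theta^r(\bar g;\delta\bar g)$, and \eqref{theta} gives $J_C=\frac12\dot C$.

Next take $\delta\tau=\alpha(u)\tau$, which leaves $\bar\Phi$ unchanged. On these backgrounds \eqref{theta} gives $k^r\simeq-\partial_r(ES-\bar E\bar S)+\cO(r^{-1/2})$. Hence $\FP(\theta^r-\delta k^r)\simeq\alpha\FP[E(S\Theta-2\cK)]$, and the energy is
\begin{equation}
\mathcal E=-\oint e\,T^\mu\tau_\mu=\frac d{16\pi G}\oint e\left(M+2\dot\varphi_{(d)}\right).
\end{equation}
In terms of the areal radius $\rho=r\exp\varphi$, the integrand is minus the coefficient of $\rho^{1-d}$ in $g^{\rho\rho}$. So $\mathcal E$ is the Bondi mass. For $\chi=\partial_u$, equation \eqref{balance} gives
\begin{equation}
\frac{d\mathcal E}{du}=-\frac1{32\pi G}\oint e\,\dot C_{ij}\dot C_{ij}\,.
\end{equation}
For spherical cuts this is the known mass loss formula in arbitrary dimension \cite{TKS}.

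\section{Discussion}

A single boundary term, built from the truncation of the metric at the radiative order, gives a finite Dirichlet problem at $\mathcal I^+$ in every dimension and for all allowed Carrollian sources. The Bondi equations are its diffeomorphism Ward identity, and its anomalies are local in the sources. The Weyl invariance found in three and four dimensions does not persist. From five dimensions upwards there is always a Weyl anomaly, also for even bulk dimension, where Einstein gravity in AdS has none.

The construction has some limits. We have not addressed the convergence of the series. We have dropped corner terms at the ends of $\mathcal I^+$, which matter for charge algebras and for matching to $\mathcal I^-$. Our counterterms are local in the sources, but are not written in terms of the induced metric at the cut-off alone. As in \cite{HHNO2}, an anomaly means a non-invariance of the renormalized classical action, and we make no claim about a dual quantum theory.

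Two questions seem within reach. The first is to classify the anomalies of the sources $(\tau,e^i,\sigma_A)$ intrinsically, as was done for $d=1$ in \cite{DPVW,GSV}. This would show which part of $\cA_B^i$ is independent of counterterms when $d\geq3$. The second is whether \eqref{5D} is the flat limit of the Weyl-squared anomaly of AdS$_5$, as the resemblance of $B_{ij}$ to a magnetic Weyl tensor suggests.

\appendix

\section{Curvature and variations}

For the metric \eqref{metric} we define
\begin{equation}
\Theta_{ij}=\tfrac12\partial_r\gamma_{ij}\,,\qquad\cK_{ij}=\tfrac12(\Lie_N\Pi)(e_i,e_j)\,,\qquad\eta_i=\tfrac12\left(\gamma_{ij}\partial_rW^j+a_i+F_{ij}W^j\right).
\end{equation}
Their indices are raised with $\gamma^{ij}$. The traces satisfy $E\Theta=\partial_rE$ and $E\cK=\partial_\mu(EN^\mu)$.

\subsection{The Ricci tensor for $\tau=du$}\label{app:ricci}

For $\tau=du$ we are in Gaussian null coordinates, where the Ricci tensor is standard (see e.g.\ \cite{HIW}). Let $\hat D$ and $\hat\cR_{ij}$ be the connection and Ricci tensor of $\gamma$ at fixed $u$ and $r$. In our variables,
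\begin{align}
R_{rr}&=-\partial_r\Theta-\Theta_{ij}\Theta^{ij}\,,\label{Rrr}\\
R_{ri}&=E^{-1}\partial_r(E\eta_i)+\hat D_j\Theta^j{}_i-\hat D_i\Theta\,,\label{Rri}\\
ER^i{}_j&=E(\hat\cR^i{}_j-2\eta^i\eta_j)+\partial_r\left(E\cK^i{}_j-ES\Theta^i{}_j\right)+\Lie_N(E\Theta^i{}_j)\,,\label{Rij}\\
R_{r\mu}N^\mu&=\tfrac12E^{-1}\partial_r(E\partial_rS)-N(\Theta)-\Theta^{ij}\cK_{ij}-\hat D_i\eta^i-2\eta^2\,,
\end{align}
where $\Lie_NE=E\cK$. To obtain \eqref{E1}--\eqref{E4} one inserts
\begin{equation}
r\Theta^i{}_j=(1+\Dr\varphi)\delta_{ij}+\tfrac12\Dr\sigma_{ij}+\dots\,,\quad\cK^i{}_j=K_{ij}+\tfrac12\dot\sigma_{ij}+\dots\,,\quad\eta=\tfrac12(\Dr-1)w+\dots\,.
\end{equation}
For example, with $s=2\kappa$ the terms linear in $\sigma$ in $rR^i{}_j$ are
\begin{equation}
\tfrac12(\Dr+d)\dot\sigma-\kappa(\Dr+d)\Dr\sigma+\tfrac12\Dr\dot\sigma+\tfrac d2\kappa\Dr\sigma=(\Dr+\tfrac d2)(\dot\sigma-\kappa\Dr\sigma)\,.
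\end{equation}
From $R=R^i{}_i-2R_{r\mu}N^\mu+SR_{rr}$ we also find
\begin{equation}\label{lag}
L\simeq E\left[\hat\cR+2\eta^2+2(\Theta^{ij}\cK_{ij}-\Theta\cK)+SR_{rr}\right]+\partial_r\left[E(\cK-S\Theta-\partial_rS)\right].
\end{equation}

\subsection{The boundary term of the variation}

Here $\tau$ is arbitrary. Related formulas appear in \cite{PCP,HHNO1}. Let $\mathcal H_{MN}=\nabla_M\nabla_Nr=-\Gamma^r_{MN}$. Using $\fg^{MN}\mathcal H_{MN}=\partial_r(ES)-E\cK$ and $\Gamma^N_{NP}=\partial_P\log E$, we get
\begin{equation}
\theta^r\simeq-\delta\,\partial_r(ES)-ES\,\delta\Theta+\left[\partial_r(ES)-2E\cK\right]\delta\log E+E\,\mathcal H_{MN}\delta g^{MN}\,.
\end{equation}
Since $\mathcal H$ is half the Lie derivative of $g$ along $S\partial_r-N$, its components are
\begin{equation}
\begin{gathered}
\mathcal H_{rr}=0\,,\qquad\mathcal H(\partial_r,N)=-\tfrac12\partial_rS\,,\qquad\mathcal H(\partial_r,e_i)=-\eta_i\,,\\
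\mathcal H(N,e_i)=-S\eta_i-\tfrac12e_i(S)\,,\qquad\mathcal H(e_i,e_j)=S\Theta_{ij}-\cK_{ij}\,.
\end{gathered}
\end{equation}
Put $\alpha=\delta\tau(N)$, $\beta_i=\delta\tau(e_i)$, $\upsilon^i=\delta\omega^i(N)$ and $\pi_{ij}=\delta\Pi(e_i,e_j)$. Then
\begin{equation}
\delta g^{r\mu}=\alpha N^\mu+\upsilon^ie_i^\mu\,,\quad\delta g^{\mu\nu}=-\pi^{ij}e_i^\mu e_j^\nu-2\beta^iN^{(\mu}e_i^{\nu)}\,,\quad\delta\log E=\alpha+\tfrac12\pi^i{}_i\,,
\end{equation}
and therefore
\begin{equation}\label{theta}
\begin{split}
\theta^r\simeq-\delta\,\partial_r(ES)+E\Big\{&-S\,\delta\Theta+(S\Theta-2\cK)\alpha+\left(e_i(S)+2S\eta_i\right)\beta^i-2\eta_i\upsilon^i\\
&+\left[\cK^{ij}-S\Theta^{ij}+\tfrac12(\partial_rS+S\Theta-2\cK)\gamma^{ij}\right]\pi_{ij}\Big\}\,.
\end{split}
\end{equation}

\section{Power counting}\label{app:count}

Consider the frame $f_+=r^{1/2}\partial_r$, $f_-=r^{-1/2}n$, $f_i=r^{-1}e_i$, which is the same for $g$ and $\bar g$. With $q=\gamma/r^2$, the non-zero metric components are
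\begin{equation}
g_{+-}=-1\,,\qquad g_{--}=-s+r^{-1}q_{ij}w^iw^j\,,\qquad g_{-i}=-r^{-1/2}q_{ij}w^j\,,\qquad g_{ij}=q_{ij}\,.
\end{equation}
These and the components of the inverse metric are bounded smooth functions of $\Phi$ and $r^{-1/2}$. Hence $g-\bar g=\cO(r^{-\nu})$.

Each frame vector is $r^{-1/2}$ times a bounded multiple of $\Dr$, $n$ or $e_i$, so it maps $\cO(r^{-p})$ to $\cO(r^{-p-1/2})$. The commutators are
\begin{equation}
\begin{gathered}
{}[f_+,f_-]=-\tfrac12r^{-1/2}f_-\,,\qquad[f_+,f_i]=-r^{-1/2}f_i\,,\\
[f_-,f_i]=r^{-3/2}[n,e_i]\,,\qquad[f_i,f_j]=r^{-2}[e_i,e_j]\,,
\end{gathered}
\end{equation}
and all have frame components $\cO(r^{-1/2})$. By the Koszul formula the connection coefficients are $\cO(r^{-1/2})$, and those of $g$ and $\bar g$ differ by $\cO(r^{-\nu-1/2})$. The two Ricci tensors then differ by $\cO(r^{-\nu-1})$. By section \ref{sec:sol}, $\bar g$ is the truncation of some Ricci-flat series, which proves \eqref{estimates}. Since $dr(f_+)=r^{1/2}$ and $dr(f_-)=dr(f_i)=0$, an upper index $r$ supplies $r^{1/2}$.

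Finally, a variation of the coframe changes $f_-$ by $\cO(1)f_-+\cO(r^{1/2})f_i$, and changes $f_i$ by a bounded combination of frame vectors. The frame components of $\fg-\bar\fg$ are $\cO(r^{d-\nu})$ for every configuration. It follows that $\delta(\fg-\bar\fg)=\cO(r^{d-\nu+1/2})$.

\bigskip
\noindent\textbf{Correction to a sign in section 4.2.} The two sentences preceding \eqref{EMT} should read: $M$ and $P_i$ enter $\FP k^r$ only through $-\partial_r(ES)\supset+eM$, so that $-\delta k^r$ cancels the first term of \eqref{MP}. Equation \eqref{EMT} is unaffected.

\end{document}
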